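\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Y}{{\mathcal{Y}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sh}{\sigma_{\mathrm h}}
\newcommand{\sv}{\sigma_{\mathrm v}}
\newcommand{\ef}{e_{\mathrm f}}
\newcommand{\vf}{v_{\mathrm f}}

\begin{document}

\title[Symmetric isostatic frameworks on the cylinder]{Symmetric isostatic frameworks on the cylinder: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bar-joint framework whose joints slide on a circular cylinder is isostatic if it is infinitesimally rigid and has no redundant bar. Nixon, Schulze and Wall determined which graphs have an isostatic realisation with inversion, half-turn or reflection symmetry, using a separate recursive construction for each group. We give one short, self-contained proof for the three groups. The relevant determinants are multilinear in the slopes of the bars, and the slopes from a moving point of the cylinder to three given points in general position satisfy no multilinear relation. The vertices can therefore be placed one orbit at a time.
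\end{abstract}

\maketitle

\section{Introduction}

A (bar-joint) \emph{framework} $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a position $p(v)$ in Euclidean space for each vertex $v$. The edges are thought of as bars of fixed length, and one asks whether they prevent the joints from moving relative to one another. For generic frameworks in the plane the answer is given by counting edges in subgraphs \cite{PG,laman}. Nixon, Owen and Power \cite{NOP} found the corresponding count for joints confined to a circular cylinder in $\R^3$: a generic framework is \emph{isostatic}, that is, minimally infinitesimally rigid, exactly when its graph is $(2,2)$-tight.

A symmetric framework is not generic, and symmetry imposes further conditions on the numbers of fixed joints and bars \cite{FG}. Nixon, Schulze and Wall \cite{NSW} worked these out for the cylinder. They showed that the only non-trivial cyclic groups that can occur are the inversion group $C_i$, the half-turn group $C_2$ and the reflection group $C_s$, and their main result \cite[Theorems 6.3, 7.7 and 8.4]{NSW} characterises the isostatic graphs for each of them. Their proof, which is the only one we know of, generates each class of graphs from a list of base graphs by Henneberg-type operations. Each operation needs a geometric argument, the base graphs are checked by computer, and each group needs its own case analysis to show that some operation can be reversed.

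This article proves the same characterisation (Theorem~\ref{thm:main}) without constructing these classes of graphs. Up to scaling, the constraint imposed by a bar depends on the positions through a single number, its \emph{slope}. If the slopes are treated as variables, one for each edge orbit, then the counts say that certain determinants are non-zero multilinear polynomials (Section~\ref{sec:main}). It remains to show that these polynomials do not vanish on the slopes of actual frameworks. Our main observation is that this has nothing to do with the particular polynomials: the slopes of the edge orbits satisfy \emph{no} multilinear relation (Section~\ref{sec:slopes}). That statement is proved by deleting a vertex of small degree. No edge is added or contracted, so sparsity is never at risk. Necessity is proved in Section~\ref{sec:nec}. For the half-turn, a condition on subgraphs that is used implicitly in \cite{NSW} must be made part of the statement; see Remark~\ref{rem:c2}.

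Several ingredients are familiar. The use of matroid union in rigidity, and the idea of first treating the entries of a rigidity matrix as variables, go back to Lov\'asz and Yemini \cite{LY}, Tay \cite{Tay} and Whiteley \cite{Wh}. Symmetric versions appear in the work of Malestein and Theran \cite{MT} on direction networks and of Schulze and Tanigawa \cite{ST} on body-bar frameworks, and Section~\ref{sec:main} is close in spirit to the latter. The relations among slopes in the plane were studied by Martin \cite{Mar}. Letting one vertex vary and examining the resulting identity is a device used for $1$-extensions in \cite{NOP14} and by Heaton and Winter \cite{HW}. The new part is Section~\ref{sec:slopes}. We assume no result from rigidity theory, not even the theorem of \cite{NOP}.

\section{Rigidity theory}\label{sec:basics}

\subsection{Frameworks on the cylinder}

Let $\Y$ be the cylinder $x^2+y^2=1$ in $\R^3$. We write $(\theta,z)$ for the point $(\cos\theta,\sin\theta,z)$, and call $\theta$ its \emph{angle} and $z$ its \emph{height}. The symbol $\equiv$ always denotes congruence modulo $\pi$. A \emph{placement} of $G$ is a map $p:V\to\Y$, written $p(v)=(\theta_v,z_v)$. It gives a framework on $\Y$ if adjacent vertices receive different points.

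The squared length of a bar $uv$ is $2-2\cos(\theta_u-\theta_v)+(z_u-z_v)^2$. Hence the \emph{infinitesimal motions} of $(G,p)$ on $\Y$ are the solutions $(\dot\theta,\dot z)\in\R^V\oplus\R^V$ of
\[
\sin(\theta_u-\theta_v)(\dot\theta_u-\dot\theta_v)+(z_u-z_v)(\dot z_u-\dot z_v)=0\qquad(uv\in E).
\]
A motion is \emph{trivial} if $\dot\theta$ and $\dot z$ are constant. The framework is \emph{isostatic} if these equations are linearly independent and have only trivial solutions.

Identify each vertex with its standard basis vector in $\R^V$. The equation for $uv$ then has coefficient vector
\begin{equation}\label{eq:row}
r_{uv}=\big(\sin(\theta_u-\theta_v)\,(u-v),\ (z_u-z_v)\,(u-v)\big),
\end{equation}
which does not depend on the order of $u$ and $v$. For a non-empty subgraph $H$, let $L_H\subseteq\R^V$ be the space of vectors that are supported on $V(H)$ and have coordinate sum zero. The orthogonal complement of the trivial motions is $L_G\oplus L_G$. So $(G,p)$ \emph{is isostatic if and only if the vectors $r_e$, $e\in E$, form a basis of $L_G\oplus L_G$.}

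A graph is \emph{$(2,2)$-sparse} if $|E(H)|\leq 2|V(H)|-2$ for each of its non-empty subgraphs $H$, and \emph{$(2,2)$-tight} if in addition equality holds for the graph itself.

\subsection{Symmetric frameworks on the cylinder}

Let $C$ be the group generated by one of the isometries $\tau$ in Table~\ref{tab:sym}: the inversion, the reflection in a horizontal or a vertical plane, or the half-turn about a horizontal axis. (The vertical plane and the horizontal axis have been normalised by rotating $\Y$.) In each case $\tau$ multiplies differences of angles by a sign $\alpha$ and differences of heights by a sign $\beta$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$C$ & $\tau$ & $\tau(\theta,z)$ & $(\alpha,\beta)$ & fixed points on $\Y$\\
\hline
$C_i$ & $\varphi$ & $(\theta+\pi,-z)$ & $(1,-1)$ & none\\
$C_s$ & $\sh$ & $(\theta,-z)$ & $(1,-1)$ & the circle $z=0$\\
$C_s$ & $\sv$ & $(-\theta,z)$ & $(-1,1)$ & the two lines $\theta\equiv0$\\
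$C_2$ & $c_2$ & $(-\theta,-z)$ & $(-1,-1)$ & $(0,0)$ and $(\pi,0)$\\
\hline
\end{tabular}
\medskip
\caption{The four symmetry operations.}
\label{tab:sym}
\end{table}

A \emph{symmetric graph} is a graph $G$ with an automorphism $v\mapsto v'$ such that $v''=v$. We also use a prime for the induced maps on edges, on subgraphs and on $\R^V$. A subgraph $H$ is \emph{symmetric} if $H'=H$. A vertex, an edge or an unordered pair of vertices is \emph{fixed} if it equals its image, and $\vf(H)$ and $\ef(H)$ denote the numbers of fixed vertices and fixed edges of $H$. A placement is \emph{symmetric} if $p(v')=\tau(p(v))$ for all $v$, and $G$ is \emph{$C$-isostatic} if some symmetric placement gives an isostatic framework.

A symmetric graph $G$ is \emph{$(2,2)$-$C$-tight} if it is $(2,2)$-tight and
\begin{itemize}
\item for $C=C_i$, it has no fixed vertex and no fixed edge;
\item for $C=C_s$, it has no fixed edge;
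\item for $C=C_2$, every symmetric $(2,2)$-tight subgraph $H$, including $G$, satisfies $\ef(H)+2\vf(H)=2$.
\end{itemize}

\begin{rem}\label{rem:c2}
The definition in \cite[Section 5.1]{NSW} mentions the last count only for $H=G$, but the proofs of \cite[Lemmas 5.1 and 5.2]{NSW} take it to apply to all symmetric tight subgraphs. It has to be read in this way. Join each of $w,w'$ to each of $a,b,a',b'$, and add the edges $ab$ and $a'b'$. This gives a $(2,2)$-tight graph in which nothing is fixed. Adding a fixed vertex adjacent to $w$ and $w'$ gives a $(2,2)$-tight graph with one fixed vertex and no fixed edge, and by Proposition~\ref{prop:nec} this graph is not $C_2$-isostatic.
\end{rem}

\section{Necessary conditions for isostatic frameworks}\label{sec:nec}

The following is the character argument of \cite{FG} and \cite[Section 3]{NSW}, written in our coordinates.

\begin{prop}\label{prop:nec}
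Every $C$-isostatic graph is $(2,2)$-$C$-tight.
\end{prop}

\begin{proof}
Let $(G,p)$ be symmetric and isostatic. For any non-empty subgraph $H$, the vectors $r_e$ with $e\in E(H)$ are independent and lie in $L_H\oplus L_H$, which has dimension $2|V(H)|-2$. For $H=G$ they form a basis, so $G$ is $(2,2)$-tight.

By \eqref{eq:row}, the linear map $(x,y)\mapsto(\alpha x',\beta y')$ sends $r_e$ to $r_{e'}$. If $H$ is symmetric and $(2,2)$-tight, this map therefore permutes a basis of $L_H\oplus L_H$, and its trace there is $\ef(H)$. Since $x\mapsto x'$ has trace $\vf(H)-1$ on $L_H$, we obtain
\begin{equation}\label{eq:trace}
\ef(H)=(\alpha+\beta)(\vf(H)-1).
\end{equation}
This gives $\ef(H)=0$ for $C_i$ and $C_s$, and $\ef(H)+2\vf(H)=2$ for $C_2$. Finally, $\varphi$ fixes no point of $\Y$, so there is no fixed vertex when $C=C_i$.
\end{proof}

The derivation of \eqref{eq:trace} applies to a symmetry of any order. For a non-trivial rotation about the axis of $\Y$ it would give $\ef(G)=-2$. This excludes such rotations, and the improper rotations whose squares they are. Thus Table~\ref{tab:sym} covers every non-trivial cyclic group of isometries of $\Y$ that admits an isostatic framework.

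\section{Slopes}\label{sec:slopes}

The \emph{slope} of an edge $uv$ with $\theta_u\not\equiv\theta_v$ is
\[
d_{uv}=\frac{z_u-z_v}{\sin(\theta_u-\theta_v)}.
\]
In a symmetric placement, $d_{e'}=\alpha\beta d_e$. A real polynomial is \emph{multilinear} if it has degree at most one in each variable.

\subsection{One moving point}

Call functions $s_1,\dots,s_k$ \emph{free} on $S\subseteq\Y$ if there is no non-zero multilinear $g$ such that $g(s_1,\dots,s_k)=0$ on $S$. Here we ignore points at which some $s_i$ is zero or undefined; the remaining points will always be dense in $S$. The reciprocals of free functions are free, because $t_1\cdots t_k\,g(1/t_1,\dots,1/t_k)$ is multilinear whenever $g$ is.

\begin{lem}\label{lem:free}
Given points $(\theta_i,z_i)$ of $\Y$, put $s_i(\theta,z)=(z-z_i)/\sin(\theta-\theta_i)$.
\begin{enumerate}[\rm(a)]
\item If $z_1\neq z_2$ and $\theta_0\not\equiv\theta_1,\theta_2$, then $s_1,s_2$ are free on the union of the two lines $\theta\equiv\theta_0$.
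\item If $\theta_1\not\equiv\theta_2$ and $z_1,z_2\neq0$, then $s_1,s_2$ are free on the circle $z=0$.
\item If $z_1\neq z_2$ and $\theta_3\not\equiv\theta_1,\theta_2$, then $s_1,s_2,s_3$ are free on $\Y$. When $(\theta_3,z_3)=(\pi/2,0)$, this remains true with $2z/\sin2\theta$ in place of $s_3$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $y_i=s_i$ in (a) and $y_i=1/s_i$ in (b). On the set in question, $y_1$ and $y_2$ are continuous, and both change sign under $\theta\mapsto\theta+\pi$. A relation $a_0+a_1y_1+a_2y_2+a_3y_1y_2=0$ therefore splits into
\[
a_0+a_3y_1y_2=0\qquad\text{and}\qquad a_1y_1+a_2y_2=0.
\]
Each of $y_1,y_2$ has a zero at which the other does not vanish. Evaluating at these zeros gives $a_0=a_1=a_2=0$, and then $a_3=0$.

For (c), write a multilinear relation as $g(s_1,s_2)+s_3h(s_1,s_2)=0$. Divide by $s_3$ and approach a point with $\theta\equiv\theta_3$ and $z\neq z_3$. For either choice of $s_3$ we have $1/s_3\to0$, while $s_1$ and $s_2$ are continuous there. So $h(s_1,s_2)$ vanishes on both lines $\theta\equiv\theta_3$, and $h=0$ by (a). Then $g(s_1,s_2)$ vanishes on these lines by continuity, and $g=0$ as well.
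\end{proof}

Part (c) is where the cylinder differs from the plane. There, the concurrence of three lines through three given points is a multilinear relation among their slopes.

\subsection{Placing the vertices}

In this subsection $H$ is a symmetric subgraph of a $(2,2)$-$C$-tight graph.

\begin{lem}\label{lem:degree}
If $H$ is non-empty, then it has either
\begin{enumerate}[\rm(i)]
\item a non-fixed vertex of degree at most $3$ with at most two fixed neighbours, or
\item a fixed vertex of degree at most $4$, which is isolated if $C=C_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The degrees sum to at most $4|V(H)|-4$. Suppose that (i) fails. If $C=C_2$, then at most one vertex is fixed, so all other vertices have degree at least $4$. The degree sum then forces an isolated fixed vertex.

Otherwise no edge is fixed, so the neighbours of a fixed vertex are non-fixed and come in pairs. If (ii) also fails, then every fixed vertex has degree at least $6$. Give each vertex a charge equal to its degree, and let each fixed vertex pass $1/3$ to each neighbour. Every vertex now has charge at least $4$, a contradiction.
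\end{proof}

From now on, when $C=C_2$ we always put the fixed vertex, if there is one, at $(0,0)$. A \emph{coincidence} between distinct vertices $u,w$ is a relation $\theta_u\equiv\theta_w$ or $z_u=z_w$. Symmetry forces the following coincidences:
\begin{itemize}
\item between $u$ and $u'$, in angle for $\varphi$ and $\sh$, and in height for $\sv$;
\item between two fixed vertices, in angle for $\sv$, and in height for $\sh$.
\end{itemize}
A symmetric placement is in \emph{general position} if it has no others. Then only fixed pairs have a coincidence, no pair has two, and no edge has one. In particular, the placement is injective and all slopes are defined and non-zero. Comparing $u$ with $u'$ also shows that every non-fixed vertex $u$ has
\begin{equation}\label{eq:off}
z_u\neq0\ \text{ if }\beta=-1,\qquad 2\theta_u\not\equiv0\ \text{ if }\alpha=-1.
\end{equation}
To keep general position when an orbit $\{v,v'\}$ is added, a non-fixed $v$ need only avoid finitely many angles and heights. By \eqref{eq:off}, a vertex on a mirror need only avoid finitely many points, and for $C_2$ the point $(0,0)$ is always available to the fixed vertex.

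\begin{prop}\label{prop:place}
Let $A$ consist of one edge from each edge orbit of $H$, and let $f$ be a non-zero multilinear polynomial in variables indexed by $A$. Then $H$ has a symmetric placement in general position such that
\[
f(d)\neq0\qquad\text{and}\qquad f(1/d)\neq0,
\]
where $d=(d_e)_{e\in A}$ and $1/d=(1/d_e)_{e\in A}$.
\end{prop}

\begin{proof}
We use induction on $|V(H)|$, the empty graph being trivial. Take $v$ from Lemma~\ref{lem:degree} and let $H_0=H-\{v,v'\}$. Exchanging $e$ for $e'$ in $A$ at most changes the sign of a variable. So we may assume that the edges of $A$ outside $H_0$ are $vu_1,\dots,vu_k$, where $k\leq3$, and $k\leq2$ if $v$ is fixed.

Regard $f$ as a polynomial in the variables $t=(t_1,\dots,t_k)$ of these edges. Among its monomials with non-zero coefficient choose one of largest degree, and apply the induction hypothesis to that coefficient. This gives a placement of $H_0$, with slopes $d^0$, for which
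\[
g(t)=f(t,d^0)\qquad\text{and}\qquad h(t)=f(t,1/d^0)
\]
are non-zero multilinear polynomials of the same degree. If $k=0$, then any extension in general position will do, so assume $k\geq1$.

Put $v$ at a variable point $(\theta,z)$ and $v'$ at its image. Let $s_i(\theta,z)$ be the slope of $vu_i$, and write $(\theta_i,z_i)=p(u_i)$ when $u_i\neq v'$. We need a position of $v$ at which neither
\[
P=g(s_1,\dots,s_k)\qquad\text{nor}\qquad Q=h(1/s_1,\dots,1/s_k)
\]
vanishes. It suffices to find a set $S$ of permitted positions, either $\Y$ or a circle or a line, on which neither $P$ nor $Q$ vanishes identically. Indeed, $S$ is connected and $P,Q$ are quotients of analytic functions. So both are then non-zero on a dense open subset of $S$, and this subset contains a point that keeps general position.

We may assume that $k=3$ if $v$ is not fixed and that $k=2$ if it is. To arrange this, add auxiliary points $(\theta_i,z_i)$ that create no coincidence and have $z_i\neq0$ and $2\theta_i\not\equiv0$. Their variables do not occur in $g$ or $h$.

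\smallskip
\emph{Case 1: $v$ is not fixed.} We may take $S=\Y$ once we know that Lemma~\ref{lem:free}(c) applies. Suppose first that $vv'$ is an edge, say $u_3=v'$. Then $C=C_2$ and $s_3=2z/\sin2\theta$. We have $z_1\neq z_2$ by general position. Also $\theta_1,\theta_2\not\equiv\pi/2$, by \eqref{eq:off} and because a fixed vertex has angle $0$. So the lemma applies.

Suppose instead that $vv'$ is not an edge. Two different fixed pairs that share a vertex consist of three fixed vertices, and $v$ does not have three fixed neighbours. Hence there is at most one coincidence among the three points. If it is in angle, give that pair the labels $1,2$. Otherwise give these labels to any pair with different heights. Again the lemma applies.

\smallskip
\emph{Case 2: $v$ is fixed.} As $v$ is not isolated, $\tau$ is a reflection. The $u_i$ are non-fixed and lie in different orbits, so $z_1\neq z_2$ and $\theta_1\not\equiv\theta_2$, and both points satisfy \eqref{eq:off}. If $\tau=\sh$, then by Lemma~\ref{lem:free}(b) we may take $S$ to be the circle $z=0$.

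If $\tau=\sv$, then by Lemma~\ref{lem:free}(a) each of $P,Q$ vanishes identically on at most one of the two lines $\theta\equiv0$. So it is enough to show that one of $P,Q$ vanishes identically on neither line. On each line, $s_i$ is a non-zero constant multiple of $z-z_i$. If $g$ has degree $2$, then $P$ is a polynomial of degree $2$ in $z$ on each line. Otherwise $h$ has degree at most $1$, and on each line $Q$ is a non-trivial combination of the linearly independent functions $1$, $1/(z-z_1)$ and $1/(z-z_2)$.
\end{proof}

\section{Symmetric isostatic graphs}\label{sec:main}

We now produce the polynomials to which Proposition~\ref{prop:place} will be applied.

\subsection{Combinatorial preliminaries}

The first lemma is a standard consequence of Rado's theorem on independent transversals \cite{Rado}. We include the usual deletion proof (see \cite[Section 11.2]{Ox}).

\begin{lem}\label{lem:rado}
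Let $A$ be a finite set and let $\xi_e,\zeta_e\in\R^V$ for $e\in A$. Suppose that
\[
\rank\{\xi_e:e\in F\}+\rank\{\zeta_e:e\in F\}\geq|F|\qquad\text{for all }F\subseteq A.
\]
Then there is a non-zero multilinear polynomial $f$ such that the vectors $(\xi_e,t_e\zeta_e)$, $e\in A$, are linearly independent whenever $f(t)\neq0$.
\end{lem}

\begin{proof}
Put $S_e=\{(\xi_e,0),(0,\zeta_e)\}$ and $S(F)=\bigcup_{e\in F}S_e$, so that $\rank S(F)\geq|F|$ for all $F$. If some $S_e$ has two elements $w_1,w_2$, then one of them can be deleted from $S_e$ without violating these inequalities. Otherwise there are $F_1,F_2\subseteq A\setminus\{e\}$ such that the span $U_i$ of $S(F_i)\cup\{w_i\}$ has dimension at most $|F_i|$, and we reach the contradiction
\[
|F_1|+|F_2|\geq\dim(U_1+U_2)+\dim(U_1\cap U_2)\geq|F_1\cup F_2|+1+|F_1\cap F_2|.
\]
Repeated deletion leaves one vector in each $S_e$, and these vectors are independent. Choose $|A|$ coordinates in which their determinant is non-zero, and let $f(t)$ be the determinant of the vectors $(\xi_e,t_e\zeta_e)$ in the same coordinates. Then $f$ is multilinear, and the former determinant is one of its coefficients.
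\end{proof}

Let $G$ be $(2,2)$-$C$-tight and let $A$ consist of one edge from each edge orbit. For $e=uv\in A$, with its ends in either order, put
\[
x_e=u-v,\qquad x_e^{\pm}=\tfrac12(x_e\pm x_e').
\]
Thus $x_e^\pm$ lies in the $\pm1$-eigenspace of $x\mapsto x'$. For $F\subseteq A$, let $\rho^\pm(F)$ be the rank of $\{x_e^\pm:e\in F\}$.

\begin{lem}\label{lem:count}
Let $F\subseteq A$ contain exactly $l$ fixed edges.
\begin{enumerate}[\rm(a)]
\item If $C\in\{C_i,C_s\}$, then $\rho^+(F)+\rho^-(F)\geq|F|$.
\item If $C=C_2$, then $2\rho^-(F)\geq|F|$ and $2\rho^+(F)\geq|F|-l$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho^\pm=\rho^\pm(F)$. Let $K$ range over the connected components of the subgraph formed by the $2|F|-l$ edges of $F\cup F'$. The vectors $x_e,x_e'$ with $e\in F$ span $\bigoplus_KL_K$, and $\rho^\pm$ are the dimensions of the two eigenspaces of $x\mapsto x'$ on this space. Taking the dimension and the trace gives
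\[
\rho^++\rho^-=\sum_K(|V(K)|-1),\qquad \rho^+-\rho^-=\sum_{K=K'}(\vf(K)-1).
\]
Put $\delta_K=2|V(K)|-2-|E(K)|\geq0$. Put $\varepsilon_K=2-\ef(K)-2\vf(K)$ if $K=K'$, and $\varepsilon_K=0$ otherwise. Then
\begin{equation}\label{eq:sums}
\sum_K\delta_K=2(\rho^++\rho^-)-2|F|+l,\qquad \sum_K\varepsilon_K=2(\rho^--\rho^+)-l.
\end{equation}
In (a) we have $l=0$, and the first equation gives the result.

In (b) we claim that $0\leq\varepsilon_K\leq\delta_K$. This is clear unless $K=K'$. In that case $0\leq\varepsilon_K\leq2$, because $\ef(G)+2\vf(G)=2$. The numbers $\delta_K$ and $\varepsilon_K$ have the same parity, because non-fixed edges come in pairs. Finally, $\delta_K=0$ implies $\varepsilon_K=0$, because $G$ is $(2,2)$-$C_2$-tight. This proves the claim. Adding and subtracting the equations \eqref{eq:sums} now gives $4\rho^--2|F|\geq0$ and $4\rho^+-2|F|+2l\geq0$.
\end{proof}

\subsection{Combinatorial characterisation}

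\begin{thm}[Nixon, Schulze and Wall]\label{thm:main}
Let $C$ be $C_i$, $C_2$ or $C_s$, with either type of mirror. A symmetric graph is $C$-isostatic on $\Y$ if and only if it is $(2,2)$-$C$-tight.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. Let $G$ be $(2,2)$-$C$-tight. Since $|E|=\dim(L_G\oplus L_G)$, it suffices to find a symmetric placement in general position for which the vectors $r_e$ are independent. In any symmetric placement in general position, $r_e$ and $r_{e'}$ are non-zero multiples of
\[
(x_e,d_ex_e)\qquad\text{and}\qquad(x_e',\alpha\beta d_ex_e')\qquad(e\in A).
\]
For each non-fixed $e\in A$, we replace these two vectors by half their sum and half their difference.

Suppose that $C\in\{C_i,C_s\}$. Then $\alpha\beta=-1$ and no edge is fixed, so we obtain the two families
\[
(x_e^+,d_ex_e^-)\quad(e\in A)\qquad\text{and}\qquad(x_e^-,d_ex_e^+)\quad(e\in A).
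\]
They lie in complementary subspaces of $\R^V\oplus\R^V$, so it is enough that each family is independent. By Lemmas~\ref{lem:rado} and~\ref{lem:count}(a), there is a non-zero multilinear $f$ such that the first family is independent when $f(d)\neq0$. Exchanging the two components and dividing by $d_e$ turns the second family into $(x_e^+,d_e^{-1}x_e^-)$, which is independent when $f(1/d)\neq0$. Proposition~\ref{prop:place} provides a placement with both properties.

Suppose that $C=C_2$. Then $\alpha\beta=1$. At most one vertex is fixed, so a fixed edge has the form $e=vv'$ and satisfies $x_e=x_e^-$. We obtain the two families
\[
(x_e^+,d_ex_e^+)\quad(e\in A\text{ not fixed})\qquad\text{and}\qquad(x_e^-,d_ex_e^-)\quad(e\in A),
\]
which again lie in complementary subspaces. By Lemmas~\ref{lem:rado} and~\ref{lem:count}(b), there are non-zero multilinear $f_+,f_-$ such that both families are independent when $f_+(d)f_-(d)\neq0$. With any fixed vertex at $(0,0)$, the symmetric placements form a product of copies of $\Y$, which is connected. On this space $f_+(d)$ and $f_-(d)$ are quotients of analytic functions, and by Proposition~\ref{prop:place} neither is identically zero. So both are non-zero on a dense open set, and this set contains a placement in general position.
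\end{proof}

\section{Concluding remarks}\label{sec:final}

Without symmetry the argument reduces to a very short proof that every $(2,2)$-tight graph is isostatic on $\Y$ \cite{NOP}. Apply Lemma~\ref{lem:rado} with $A=E$ and $\xi_{uv}=\zeta_{uv}=u-v$, order the vertices so that each has at most three earlier neighbours, and place them in turn using Lemma~\ref{lem:free}(c).

By analyticity, the isostatic placements are open and dense in each connected component of the space of symmetric placements that contains one of them. For a vertical mirror the component matters, and this is why Proposition~\ref{prop:place} treats $f(d)$ and $f(1/d)$ together. For example, take $K_{3,4}$ with exactly the three vertices of its smaller part fixed. This graph is $(2,2)$-$C_s$-tight. However, if the three fixed vertices are placed at distinct points of the line $\theta=0$, then $\dot\theta_v=-z_v$, $\dot z_v=\sin\theta_v$ is a non-trivial infinitesimal motion. Both lines of the mirror must be used.

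Our proof does not yield the recursive constructions of \cite{NSW}, which are of interest in their own right. Nor have we treated the non-cyclic groups $C_{2v}$ and $C_{2h}$, which were left open there. For these groups the vectors $r_e$ split into four families, and a vertex on a vertical mirror would have to be assigned a line that suits all four.

\end{document}
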